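\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Motions of a Hyperelastic Body \\ with Genuinely Mixed Displacement--Traction Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
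\maketitle

\begin{abstract}
\noindent We study the motion of a hyperelastic body that is held on one part of its boundary and loaded on the rest. When the two parts touch, the strain is in general unbounded along their interface, and the classical theory of quasilinear hyperbolic systems does not apply. We treat two- and three-dimensional bodies whose stored energy becomes isotropic and homogeneous of degree $p>1$ at large strain. The Saint Venant--Kirchhoff material is an example, with $p=4$. We construct a space of deformations with an $r^{1-1/p}$ edge singularity on which the equilibrium operator is smooth. We then prove local-in-time existence, uniqueness and continuous dependence for compatible data of any size, provided that the usual G\aa rding inequality holds and the initial intensity of the singularity vanishes nowhere. The form of the singularity persists during the motion.
\vskip.15cm
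\noindent {\em Key Terms}: nonlinear elastodynamics, mixed boundary conditions, edge singularity, quasilinear hyperbolic system, Saint Venant--Kirchhoff material
\vskip.15cm
\noindent {\em 2020 AMS}: 74B20, 74H20, 74H35, 35L53, 35L72
\end{abstract}

\section{Introduction}

Elastic structures are usually supported on one part of their surface and left free, or loaded, on an adjacent part. Bonded rubber mounts and bodies in adhesive contact with a rigid punch are familiar examples. The resulting {\em displacement--traction problem} is a basic boundary value problem of nonlinear elasticity \cite{ciarlet}. It is called {\em genuinely mixed} when the two parts of the boundary touch.

The local theory of nonlinear elastodynamics is well developed when they do not. Smooth solutions exist for a short time in the whole space \cite{HKM}, under displacement conditions \cite{DH,kato}, and under traction conditions \cite{SN,koch}. These results work in spaces where the deformation gradient is bounded, so that it can be composed with the constitutive law. Where the boundary condition changes type, even the linearized problem has gradients of size $r^{-1/2}$, with $r$ the distance to the interface. The same obstruction is well known in statics, where it blocks the use of the implicit function theorem \cite[Ch.~6]{ciarlet}, \cite{ball}.

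In this paper we work with deformations whose gradient is unbounded at {\em every} point of the interface. The equations near the interface are then governed by the large-strain behavior of the material. Their leading singular solutions have the form $a\varphi$, where $\varphi$ is a fixed scalar function and $a$ is a vector. Although the equations are nonlinear, these solutions fill out a linear space. Consequently the most singular part of the stress is self-equilibrated, and so are all its derivatives with respect to $a$. This cancellation allows us to differentiate the system in time as often as we wish without worsening the singularity.

\subsection{The Displacement--Traction Model}

Let $d\in\{2,3\}$, and let $\Om\subset\R^d$ be a bounded, connected open set with smooth boundary. We write $\partial\Om$ as a disjoint union $\Gamma_D\cup\Sigma\cup\Gamma_N$. The sets $\Gamma_D$ and $\Gamma_N$ are relatively open, and their common boundary $\Sigma\neq\emptyset$ is a smooth closed manifold of dimension $d-2$. The deformation $y(t,\cdot):\Om\to\R^n$ satisfies
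\begin{equation}\label{system}
\begin{cases}
y_{tt}=\dv DW(\nabla y)+f & \text{in } (0,T)\times\Om,\\
y=y_D & \text{on } (0,T)\times\Gamma_D,\\
DW(\nabla y)\nu=g & \text{on } (0,T)\times\Gamma_N,\\
y(0)=y_D+u_0,\quad y_t(0)=u_1 .
\end{cases}
\end{equation}
Here $\nu$ is the outer normal, $y_D\in C^\infty(\overline\Om)$, and the loads $f$ and $g$ are smooth on $[0,\infty)\times\overline\Om$ and $[0,\infty)\times\partial\Om$. We set $u=y-y_D$. Full elasticity is the case $n=d$, and antiplane shear is the case $n=1$, $d=2$. We allow any $n\ge1$.

\subsection{Stored Energies and the Edge Singularity}

We assume that $W\in C^\infty(\R^{n\times d})$. We also assume that there are $p\in(1,\infty)$, $\delta>0$ and a function $W_\infty$, smooth away from $0$ and positively homogeneous of degree $p$, such that:
\begin{itemize}
\item[(W1)] $|D^k(W-W_\infty)(F)|\le C_k|F|^{p-\delta-k}$ for $|F|\ge1$ and $k\ge1$;
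\item[(W2)] $W_\infty(QFQ')=W_\infty(F)$ for $Q\in O(n)$ and $Q'\in O(d)$;
\item[(W3)] $D^2W_\infty(e_1\otimes e_1)$ is positive definite.
\end{itemize}
The energy $W$ itself need not be isotropic or rank-one convex. Our main example is the {\em Saint Venant--Kirchhoff} material, with $n=d$:
\begin{equation}\label{svk}
W(F)=\tfrac{\Lambda}{2}(\tr E)^2+\mu|E|^2,\qquad E=\tfrac12(F^TF-I),\qquad \Lambda,\mu>0 .
\end{equation}
Its Hessian is
\begin{equation}\label{svkhess}
D^2W(F)[G,G]=\tr(GSG^T)+\Lambda(F:G)^2+2\mu|\sym F^TG|^2,\qquad S=\Lambda(\tr E)I+2\mu E .
\end{equation}
Replacing $E$ by $\frac12F^TF$ gives $W_\infty$, and (W1)--(W3) hold with $p=4$ and $\delta=2$. A second example is the {\em power-law} material of \cite{knowles}, normalized as
\begin{equation}\label{powerlaw}
W(F)=\tfrac1p(1+|F|^2)^{p/2}.
\end{equation}

Near $\Sigma$ we use coordinates $(z_1,z_2,s)$. The coordinate $z_2$ is the distance to $\partial\Om$. The nearest boundary point lies at signed geodesic distance $z_1$ from $\Sigma$, with $z_1>0$ on $\Gamma_D$, and $s\in\Sigma$ is its geodesic projection. For $d=3$ we parametrize $\Sigma$ by arc length. For $d=2$ the variable $s$ only labels the points of $\Sigma$. These coordinates are orthonormal at points of $\Sigma$. We write $z=(r\cos\theta,r\sin\theta)$ with $0\le\theta\le\pi$, and put
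\[
\la=1-\tfrac1p .
\]
The singular profile $\varphi(z)\asymp r^\la\theta$ is a homogeneous $p$-harmonic function. It vanishes on $\theta=0$ and has zero normal derivative on $\theta=\pi$; see Lemma \ref{profile}.

\subsection{Main Results and Discussion of Earlier Work}

The precise definitions are in Sections \ref{spaces} and \ref{solutions}. They involve a H\"older exponent $\alpha\in(0,\alpha_0)$, where $\alpha_0>0$ depends only on $W$. The Banach space $X$ consists of the displacements that vanish on $\Gamma_D$ and satisfy
\[
\nabla u=a(s)\otimes\nabla\varphi+O(r^{\la-1+\alpha}),\qquad a\in C^\alpha(\Sigma;\R^n).
\]
We call $a=a[u]$ the {\em intensity} of $u$. The set $\cU\subset X$ consists of the states whose intensity vanishes nowhere. A state in $\cU$ is {\em admissible} if its second variation satisfies G\aa rding's inequality, and $\cS$ is the set of admissible states. Finally, $Y$ is a Banach space of loads that contains all smooth ones.

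Our first theorem concerns the equilibrium operator
\[
\langle\cN(u),\zeta\rangle=\int_\Om DW(\nabla y_D+\nabla u):\nabla\zeta\,dx .
\]

\begin{theorem}\label{th:static}
Assume (W1)--(W3). Then $\cN:\cU\to Y$ is of class $C^\infty$, and $\cS$ is open in $X$. For $u\in\cS$ the operator $D\cN(u):X\to Y$ is Fredholm of index zero, and $D\cN(u)+\kappa$ is an isomorphism for large $\kappa$.
\end{theorem}

It supports the main result, which is the local well-posedness of \eqref{system}.

\begin{theorem}\label{th:main}
Assume (W1)--(W3). Let $u_0\in\cS$, and let $(u_0,u_1,f,g)$ satisfy the compatibility conditions \eqref{compat}. Then, for some $T>0$, the system \eqref{system} has a unique strong solution on $[0,T]$. It has the following properties.
\begin{itemize}
\item[(i)] $u\in C^\infty([0,T];X)$ and $u(t)\in\cS$. In particular, near $\Sigma$,
\[
\nabla y=a(t,s)\otimes\nabla\varphi+O(r^{\la-1+\alpha}),\qquad a\in C^\infty([0,T];C^\alpha(\Sigma;\R^n)),\quad a\ne0 .
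\]
\item[(ii)] $y$ is smooth on $[0,T]\times(\overline\Om\setminus\Sigma)$ and satisfies the energy identity \eqref{energy}.
\item[(iii)] $u$ depends continuously on the data, in the sense of Section \ref{solutions}.
\item[(iv)] Suppose the maximal interval on which (i) holds is $[0,T^*)$ with $T^*<\infty$. Then either $\|u_{tt}(t)\|_X$ is unbounded, or $u(t)$ converges in $X$, as $t\to T^*$, to a state outside $\cS$.
\end{itemize}
\end{theorem}

For the material \eqref{svk}, the deformation gradient therefore grows like $r^{-1/4}$ and the Piola stress like $r^{-3/4}$.

Compatible data arise from any admissible equilibrium $u_0$ under smooth loads. One may take any $u_1\in C_c^\infty(\Om)$, and any time-dependent loads that agree with the static ones to infinite order at $t=0$. The next theorem supplies such equilibria.

\begin{theorem}\label{th:data}
\begin{itemize}
\item[(a)] For every $W$ satisfying (W1)--(W3) and every $y_D$, there is a nonempty open set of smooth static loads that have an admissible equilibrium.
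\item[(b)] For the material \eqref{svk} with $y_D(x)=x$, there are admissible equilibria under smooth loads with $\|u\|_{W^{1,4}(\Om)}$ arbitrarily small.
\item[(c)] Consider antiplane shear of the material \eqref{powerlaw}, with $p\ge2$ and $y_D=0$. Suppose $\partial\Om$ is straight near $\Sigma$. Let $f\ge0$ and $g\ge0$ be smooth static loads that vanish near $\Sigma$, with $(f,g|_{\Gamma_N})\not\equiv0$. Then the equilibrium is admissible for all sufficiently small $\alpha$, whatever the size of the loads.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
Theorem \ref{th:main} has no smallness assumption, but it has two restrictions. First, the initial intensity must vanish nowhere. Thus the unloaded natural state is not covered, although the states in (b) and (c) come arbitrarily close to it in energy. Second, $W$ is finite on all matrices. Energies that blow up as $\det F\to0$ are excluded, and for $n=d$ we make no claim that $y$ is injective or preserves orientation.
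\end{remark}

We now place these results in context. Linear elastodynamics with genuinely mixed conditions is covered by the variational theory \cite{LM}, and Ito \cite{ito} allows the interface to move. In nonlinear statics, Taira \cite{taira} obtains an inverse mapping theorem after replacing the mixed condition by a smooth combination of displacement and traction. The lack of a bifurcation theory for the unmodified conditions is discussed in Ball's list of open problems \cite{ball}. Theorem \ref{th:static} provides the smooth Fredholm setting for local arguments of this kind at admissible equilibria.

For nonlinear dynamics, the closest work is that of Court and Kunisch \cite{CK}. They address the existence of weak solutions with mixed conditions and small data, for a class of energies containing \eqref{svk}, and they leave uniqueness open. Fang, Xiang and Xiao \cite{FXX} solve a quasilinear wave equation in a right-angled corner, where the solution stays regular and reflection is available. We know of no earlier well-posedness theorem for \eqref{system} with an unbounded gradient at the interface.

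The idea that the large-strain response determines the singularity comes from the asymptotic analyses of Knowles and Sternberg \cite{KS} and Knowles \cite{knowles}. They study plane equilibria and postulate the form of the expansion. Our profile $\varphi$ is the antiplane crack-tip field of \cite{knowles}, and the hodograph formula we use for it is due to Rice \cite{rice}.

The proofs use several established techniques. The edge estimate combines Campanato's iteration \cite{giaquinta} with a boundary Harnack argument. Related expansions are known for harmonic functions in slit domains \cite{DS} and for scalar quasilinear equations in cones \cite{tolksdorf}. For the evolution we estimate time derivatives by energy methods and recover spatial regularity from the elliptic problem, as in \cite{DH,kato}. That device is combined with a linear mixed boundary value problem in \cite{DLW}.

\medskip
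{\bf Summary}: The new ingredients are the following.
\begin{itemize}
\item A cancellation that makes $\cN$ smooth on a space of unbounded gradients (Proposition \ref{smooth}).
\item An edge estimate that returns solutions of the linearized system to the same space, although its coefficients are unbounded or degenerate when $p\neq2$ (Proposition \ref{regularity}).
\end{itemize}

\subsection{Outline of the Paper}

Section \ref{elliptic} sets up the spaces and proves Theorem \ref{th:static}. Section \ref{dynamics} constructs the motion by iteration and proves Theorem \ref{th:main}. Section \ref{data} proves Theorem \ref{th:data}.

\section{Development of the Elliptic Theory}\label{elliptic}

We fix $0<\alpha<\alpha_0=\min\{\beta,\ \delta/p,\ 1/p,\ \la\}$. The exponent $\beta$ comes from Lemma \ref{decay}, which does not involve $\alpha$. Note that $\alpha<1/2$. We extend $r$ to a smooth positive function on $\overline\Om\setminus\Sigma$. We also fix a smooth cutoff $0\le\chi\le1$, equal to $1$ near $\Sigma$ and supported where $(z,s)$ are defined.

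\subsection{The Edge Profile}

\begin{lemma}\label{profile}
There are functions $U_\varsigma(z)$, smooth in $(\varsigma,z)$ for $\varsigma\ge0$, $z_2\ge0$ and $z\ne0$, such that
\begin{equation}\label{Ueq}
\dv\big((\varsigma+|\nabla U_\varsigma|^2)^{\frac{p-2}2}\nabla U_\varsigma\big)=0,\qquad
U_\varsigma|_{\theta=0}=0,\qquad \partial_2U_\varsigma|_{\theta=\pi}=0 .
\end{equation}
They satisfy $\nabla U_\varsigma\to0$ as $r\to\infty$, and
\begin{equation}\label{Uscale}
\rho^{-\la}U_\varsigma(\rho z)=U_{\rho^{2/p}\varsigma}(z).
\end{equation}
The function $\varphi=U_0$ is homogeneous of degree $\la$, with $\varphi\asymp r^\la\theta$, $|\nabla\varphi|\asymp r^{\la-1}$ and $\partial_2\varphi\ge0$.
\end{lemma}

\begin{proof}
For $q>0$ and $0\le\tau\le\pi/2$, put
\[
\sigma(q)=q(\varsigma+q^2)^{\frac{p-2}2},\quad k(q)=\frac1{q\sigma(q)},\quad m(q)=\int_q^\infty\frac{k(t)}t\,dt,\quad \mathbf e(\tau)=(-\sin\tau,\cos\tau).
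\]
Define
\[
z=m(q)e_1+k(q)\sin\tau\,\mathbf e(\tau),\qquad U_\varsigma=\frac{\sin\tau}{\sigma(q)} .
\]
For fixed $q$, the point $z$ traces the upper semicircle over $[m-k,m]$. Both $m$ and $k-m$ decrease strictly from $\infty$ to $0$. Hence these semicircles are disjoint and fill the punctured closed half-plane. Differentiation gives
\[
dz=\frac{\mathbf e}{q}\,d\Big(\frac{\sin\tau}{\sigma}\Big)-\frac{\mathbf e'}{\sigma}\,d\Big(\frac{\cos\tau}{q}\Big).
\]
The Jacobian of $(\sin\tau/\sigma,\cos\tau/q)$ equals $\sigma'\sin^2\tau/(q\sigma^2)+\cos^2\tau/(q^2\sigma)>0$. Thus $(q,\tau)\mapsto z$ is a diffeomorphism, and it depends smoothly on $\varsigma$.

We read off $\nabla U_\varsigma=q\mathbf e$ and $\nabla(\cos\tau/q)=-\sigma\mathbf e'$. The second identity shows that $\sigma\mathbf e$ is divergence free. The rays $\theta=0$ and $\theta=\pi$ correspond to $\tau=0$ and $\tau=\pi/2$, which gives \eqref{Ueq}. The substitution $q\mapsto\rho^{1/p}q$ gives \eqref{Uscale}. The other assertions follow from the formulas for $U_\varsigma$ and $\nabla U_\varsigma$.
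\end{proof}

\subsection{State Spaces and Loads}\label{spaces}

The size of $D^2W_\infty(a\otimes\nabla\varphi)$ is given by the weight
\[
\omega=r^{(\la-1)(p-2)}=r^{1-2\la}.
\]
Let $H=L^2(\Om;\R^n)$. The {\em energy space} $V$ consists of the $v\in H^1_{\rm loc}(\overline\Om\setminus\Sigma;\R^n)$ that vanish on $\Gamma_D$ and have $\|v\|_V^2=\int_\Om\omega|\nabla v|^2<\infty$. Poincar\'e's inequality, used in the variable $\theta$ near $\Sigma$, gives Hardy's inequality
\begin{equation}\label{hardy}
\int\omega r^{-2}|v|^2\le C\int\omega|\nabla v|^2 .
\end{equation}
It holds on $\Om$, and on coordinate half-cylinders about $\Sigma$. By a cutoff argument, smooth functions vanishing near $\overline{\Gamma_D}$ are dense in $V$. Since $\omega r^{-2}\to\infty$ at $\Sigma$, the dense embedding $V\subset H$ is compact.

Let $B_x=\Om\cap B(x,\epsilon_0r(x))$. We take $\epsilon_0$ so small that $r\asymp r(x)$ on the concentric ball of four times the radius, and that this ball meets at most one of $\Gamma_D$ and $\Gamma_N$. Define
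\[
\|G\|_\gamma=\sup_{x\in\Om}r(x)^{-\gamma}\Big(\sup_{B_x}|G|+r(x)^\alpha[G]_{\alpha,B_x}\Big),\qquad
\|h\|_*=\sup_{x\in\Om}r(x)^{1+\la-\alpha}\Big(\frac1{|B_x|}\int_{B_x}|h|^6\Big)^{1/6}.
\]
We call the first quantity in parentheses the {\em scaled H\"older norm} of $G$ on $B_x$. Let $\cC_\gamma$ be the space with norm $\|\cdot\|_\gamma$. Multiplication is bounded from $\cC_\gamma\times\cC_{\gamma'}$ to $\cC_{\gamma+\gamma'}$.

The {\em state space} $X$ consists of the $v\in V$ for which there is $a=a[v]\in C^\alpha(\Sigma;\R^n)$ with
\[
\|v\|_X=\|a\|_{C^\alpha(\Sigma)}+\|\nabla v-\chi\,a(s)\otimes\nabla\varphi\|_{\la-1+\alpha}<\infty .
\]
The intensity $a[v]$ is unique, and
\begin{equation}\label{pointwise}
|\nabla v|\le C\|v\|_X\,r^{\la-1}.
\end{equation}
The {\em load space} $Y$ consists of the functionals
\begin{equation}\label{Gh}
\zeta\mapsto\int_\Om(G:\nabla\zeta+h\cdot\zeta)\,dx,\qquad \|G\|_{\alpha-\la}+\|h\|_*<\infty ,
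\end{equation}
with the quotient norm. The loads in \eqref{system} define $\langle\ell(t),\zeta\rangle=\int_\Om f\cdot\zeta+\int_{\Gamma_N}g\cdot\zeta$.

\begin{lemma}\label{embed}
The spaces $X\subset V\subset Y\subset V'$ are continuously embedded Banach spaces, where functions act through the $L^2$ pairing. Moreover $\ell\in C^\infty([0,\infty);Y)$.
\end{lemma}

\begin{proof}
The first embedding follows from \eqref{pointwise}, since $\omega r^{2\la-2}=r^{-1}$ is integrable.

For $v\in V$, Sobolev's inequality and \eqref{hardy} bound the $L^6$ mean of $v$ on $B_x$ by
\[
Cr^{1-d/2}\omega^{-1/2}\|v\|_V\le Cr^{\la-1}\|v\|_V .
\]
Since $\la-1\ge\alpha-\la-1$, we obtain $V\subset Y$.

Let $(G,h)$ have norm at most $1$, and let $s_0\in\Sigma$. Covering by the balls $B_x$ with bounded overlap gives
\begin{equation}\label{loadbound}
\int_{\Om\cap B(s_0,R)}\omega^{-1}\big(|G|^2+r^2|h|^2\big)\le C\int_{\Om\cap B(s_0,CR)}r^{2\alpha-1}\le CR^{d-1+2\alpha}.
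\end{equation}
With \eqref{hardy}, this proves $Y\subset V'$. Completeness of $X$ and $Y$ follows.

Finally, extend $g$ and $\nu$ smoothly into $\Om$. The divergence theorem puts $\ell$ in the form \eqref{Gh} with smooth $G$ and $h$.
\end{proof}

\subsection{Admissible States and Definition of Solutions}\label{solutions}

Let $\cU_M=\{u\in X:\|u\|_X<M,\ \min_\Sigma|a[u]|>1/M\}$ and $\cU=\bigcup_M\cU_M$. For $u\in\cU$ and $y=y_D+u$ we have $1+|\nabla y|\asymp r^{\la-1}$. Hence
\[
\langle\cL(u)v,\zeta\rangle=\int_\Om D^2W(\nabla y)[\nabla v,\nabla\zeta]\,dx
\]
defines a bounded symmetric operator from $V$ to $V'$. We say that $u\in\cU$ is {\em admissible}, and write $u\in\cS$, if there are $c>0$ and $\kappa\ge0$ with
\begin{equation}\label{garding}
\langle\cL(u)v,v\rangle+\kappa\|v\|_H^2\ge c\|v\|_V^2\qquad\text{for all }v\in V .
\end{equation}

\begin{remark}\label{local}
By (W1)--(W3), $D^2W(F)\ge c|F|^{p-2}$ whenever $|F|$ is large and $F/|F|$ is close to a matrix of rank one. Thus $D^2W(\nabla y)\ge c\,\omega$ near $\Sigma$ for every $u\in\cU$. It follows that \eqref{garding} is equivalent to the usual pointwise conditions on $\overline\Om\setminus\Sigma$; compare \cite{SS}. These are strong ellipticity and, at points of $\Gamma_N$, coercivity of the frozen form on the tangent half-space. Necessity follows by concentrating test functions. Sufficiency follows from a partition of unity with one member equal to $1$ near $\Sigma$.
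\end{remark}

A {\em strong solution} of \eqref{system} on $[0,T]$ is a function $u$ such that:
\begin{itemize}
\item $u\in C^1([0,T];V)\cap C^2([0,T];H)$, with $u(0)=u_0$ and $u_t(0)=u_1$;
\item $|\nabla u|+|\nabla u_t|\le Cr^{\la-1}$ almost everywhere;
\item $u_{tt}+\cN(u)=\ell$ in $V'$ for every $t$.
\end{itemize}
No expansion at $\Sigma$ is assumed in this definition. The associated energy identity is
\begin{equation}\label{energy}
\mathcal E(t)=\mathcal E(0)+\int_0^t\langle\ell,u_t\rangle\,d\tau,\qquad \mathcal E=\int_\Om\Big(\tfrac12|y_t|^2+W(\nabla y)\Big)dx .
\end{equation}

The data are {\em compatible} if $u_1\in X$ and the recursively defined functionals
\begin{equation}\label{compat}
u_{j+2}=\partial_t^j\Big[\ell(t)-\cN\Big(\sum_{i\le j}\frac{t^i}{i!}u_i\Big)\Big]_{t=0},\qquad j\ge0,
\end{equation}
all belong to $X$. This is necessary for a solution in $C^\infty([0,T];X)$ to exist.

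{\em Continuous dependence} has the following meaning. Suppose that, for a sequence of compatible data, each $u_j$ converges in $X$ to the given one, and the loads converge in $C^\infty$. Then the solutions eventually exist on $[0,T]$ and converge to $u$ in $C^\infty([0,T];X)$.

\subsection{Smoothness of the Equilibrium Operator}

The stress $DW(\nabla y)$ has size $r^{-\la}$, while \eqref{Gh} allows only $r^{\alpha-\la}$. The next proof shows that the leading stress does no work near $\Sigma$.

\begin{proposition}\label{smooth}
The map $\cN:\cU\to Y$ is $C^\infty$, and each of its derivatives is bounded on $\cU_M$. We have $D\cN(u)=\cL(u)|_X$ and $\cL\in C^\infty(\cU;\mathscr L(V,V'))$. For $u\in\cU_M$ and $k\ge1$,
\begin{equation}\label{multi}
\|D^k\cN(u)[v_1,\dots,v_k]\|_{V'}\le C_{k,M}\|v_1\|_X\cdots\|v_{k-1}\|_X\|v_k\|_V .
\end{equation}
Moreover, near $\Sigma$,
\begin{equation}\label{hessian}
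D^2W(\nabla y)-D^2W_\infty(a[u]\otimes\nabla\varphi)\in\cC_{1-2\la+\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: Rank-one strains.} By (W2), the matrix $DW_\infty(e_1\otimes e_1)$ is fixed by all left and right reflections that fix $e_1$. So it equals $c_\infty e_1\otimes e_1$ for a constant $c_\infty$. Invariance and homogeneity give
\begin{equation}\label{rankone}
DW_\infty(a\otimes\xi)=\mathbf c(a)\otimes|\xi|^{p-2}\xi,\qquad \mathbf c(a)=c_\infty|a|^{p-2}a .
\end{equation}

\noindent{\bf Step 2: Expansion of the stress.} Let $u\in\cU_M$ and $a=a[u]$. Near $\Sigma$ write
\[
\nabla y=r^{\la-1}(P+Z),\qquad P=a(s)\otimes r^{1-\la}\nabla\varphi .
\]
The maps $u\mapsto P\in\cC_0$ and $u\mapsto Z\in\cC_\alpha$ are affine and continuous. Here $\nabla y_D$ is absorbed in $Z$, because $\alpha\le1-\la$. In a tube $\{r<r_M\}$ we have $|Z|\le|P|/2$. There the segment from $P$ to $P+Z$ stays in a compact set of nonzero matrices that depends only on $M$.

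Put $\Theta(r,F)=r\,(W-W_\infty)(r^{\la-1}F)$. By (W1), both $D_F^k\Theta$ and $r\partial_rD_F^k\Theta$ are $O(r^{\delta/p})$ near this compact set, for every $k\ge1$. Since $p(1-\la)=1$, we have
\[
D^kW(\nabla y)-D^kW_\infty(a\otimes\nabla\varphi)
=r^{k(1-\la)-1}\Big\{\int_0^1D^{k+1}W_\infty(P+\tau Z)Z\,d\tau+D_F^k\Theta(r,P+Z)\Big\}.
\]
Composition with a smooth function is a smooth operation on H\"older spaces. In the scaled norms this holds uniformly over the balls $B_x$. Also $\cC_0\cdot\cC_\alpha\subset\cC_\alpha$ and $\alpha\le\delta/p$. Hence the expression in braces is a smooth function of $u$ with values in $\cC_\alpha$ on the tube, and its derivatives are bounded on $\cU_M$. The case $k=2$ is \eqref{hessian}.

\smallskip
\noindent{\bf Step 3: Cancellation.} Write $dx=j\,dz\,ds$, and let $\widehat J=|\nabla_z\varphi|^{p-2}\nabla_z\varphi$. Using the coordinate vector fields, define
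\[
J=j^{-1}\big(\widehat J_1\,\partial_{z_1}+\widehat J_2\,\partial_{z_2}\big).
\]
The coordinates are orthonormal on $\Sigma$, so $J-|\nabla\varphi|^{p-2}\nabla\varphi\in\cC_{1-\la}$. Let $\zeta$ be smooth and vanish near $\overline{\Gamma_D}$. By \eqref{Ueq},
\[
\int_\Om(\mathbf c(a)\otimes J):\nabla(\chi\zeta)\,dx=\int_\Sigma\mathbf c(a(s))\cdot\Big(\int(\widehat J\cdot\nabla_z)(\chi\zeta)\,dz\Big)ds=0 .
\]
No derivative of $a$ is needed here. By density, $\cN(u)$ has the form \eqref{Gh} with
\begin{equation}\label{representation}
G=DW(\nabla y)-\chi\,\mathbf c(a)\otimes J,\qquad h=-(J\cdot\nabla\chi)\,\mathbf c(a).
\end{equation}
By \eqref{rankone} and Step 2 with $k=1$, the field $G\in\cC_{\alpha-\la}$ depends smoothly on $u$ in the tube. Outside the tube this is the ordinary composition theorem in $C^\alpha$. The function $h$ is bounded and depends smoothly on $a$. Thus $\cN\in C^\infty(\cU;Y)$, with the stated bounds.

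\smallskip
\noindent{\bf Step 4: Bounds in the energy space.} For $\zeta$ as above,
\[
\langle D^k\cN(u)[v_1,\dots,v_k],\zeta\rangle=\int_\Om D^{k+1}W(\nabla y)[\nabla v_1,\dots,\nabla v_k,\nabla\zeta]\,dx .
\]
We have $|D^{k+1}W(\nabla y)|\le C\omega\,r^{(k-1)(1-\la)}$. Now \eqref{pointwise} and the Cauchy--Schwarz inequality give \eqref{multi}, for all $v_k\in V$. These bounds and Taylor's formula give the smoothness of $\cL$.
\end{proof}

\subsection{The Frozen Problem at the Edge}

Let $D_R=\{r<R,\ 0<\theta<\pi\}$. Set $Q_R=D_R\times(-R,R)$ if $d=3$, and $Q_R=D_R$ if $d=2$. Define
\[
\|F\|_{(R)}^2=R^{1-d}\int_{Q_R}\omega|F|^2 .
\]
The number $\|\nabla\varphi\|_{(R)}$ is positive and independent of $R$.

For a constant vector $a\ne0$, let $A_a(z)=D^2W_\infty(a\otimes\nabla\varphi(z))$, computed in the flat variables. A {\em frozen solution} in $Q_R$ is a weak solution of $\dv(A_a\nabla w)=0$ with $\|\nabla w\|_{(R)}<\infty$. It vanishes on $\theta=0$ and satisfies the natural boundary condition on $\theta=\pi$. Differentiating \eqref{rankone} in $a$ gives
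\[
A_a(b\otimes\nabla\varphi)=(D\mathbf c(a)b)\otimes|\nabla\varphi|^{p-2}\nabla\varphi .
\]
Hence $b\varphi$ is a frozen solution for every $b\in\R^n$. We show that every frozen solution is close to one of these near the edge. We first record a form of Hopf's lemma.

\begin{lemma}\label{hopf}
Let $B$ be a symmetric $2\times2$ matrix field on $D_1\setminus\overline{D_{1/4}}$, with $B\ge K^{-1}$ and $\|B\|_{C^\gamma}\le K$ for some $\gamma\in(0,1)$. Let $v$ solve $\dv(B\nabla v)=0$, with $v=0$ on $\theta=0$ and the natural condition on $\theta=\pi$. If $0\le v\le K$ and $v(0,\frac12)\ge K^{-1}$, then $v\ge c\varphi$ on $r=\frac12$, where $c=c(K,\gamma,p)>0$.
\end{lemma}

\begin{proof}
The strong maximum principle and the boundary point lemma hold for H\"older coefficients in divergence form \cite{FG}. They show that $v>0$ in the interior and on $\theta=\pi$, and that $\partial_2v>0$ on $\theta=0$. Thus $v/\varphi$ has a positive minimum on the closed arc. By Schauder estimates, any sequence of such pairs $(B,v)$ has a subsequence that converges to another such pair, with $v$ converging in $C^1$ near the arc. So the minimum has a uniform lower bound.
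\end{proof}

\begin{lemma}[Decay at the Edge]\label{decay}
There are $\beta\in(0,1)$ and $C$, depending only on $W_\infty$, such that every frozen solution in $Q_R$ satisfies
\[
\min_{b\in\R^n}\|\nabla(w-b\varphi)\|_{(\rho)}\le C(\rho/R)^\beta\|\nabla w\|_{(R)},\qquad 0<\rho\le R/4 .
\]
\end{lemma}

\begin{proof}
By scaling and (W2), we may assume that $R=1$, $a=e_1$ and $\|\nabla w\|_{(1)}\le1$. We write the proof for $d=3$. For $d=2$ all terms containing $\partial_s$ are absent.

\smallskip
\noindent{\bf Step 1: Decoupling.} For $i\ge2$, changing the sign of the $i$th row fixes $e_1\otimes\nabla\varphi$ and preserves $W_\infty$. Hence $A_a$ does not couple different rows. Changing the sign of the third column shows that it does not couple $\partial_s$ with $\nabla_z$. So each component of $w$, again called $w$, solves a scalar equation
\begin{equation}\label{scalar}
\cB w:=-\dv_z(B\nabla_zw)=B_3\,\partial_s^2w .
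\end{equation}
The symmetric matrix $B(z)$ and the scalar $B_3(z)$ are smooth for $z\ne0$ and homogeneous of degree $1-2\la$. By (W3) they are comparable to $\omega$. Moreover $\cB\varphi=0$, with both boundary conditions. Testing with positive parts gives the weak comparison principle for $\cB$ among functions of finite weighted energy.

\smallskip
\noindent{\bf Step 2: Tangential derivatives.} The coefficients do not depend on $s$. By difference quotients and Caccioppoli's inequality, each $\partial_s^kw$ is a solution with energy at most $C_k$ in $Q_{7/8}$. On a ball of radius comparable to $r$, the equation divided by $\omega$ at the center is uniformly elliptic. The local maximum estimate and \eqref{hardy} therefore give
\[
|\partial_s^kw|\le C_k\,r^{-1/2}\omega^{-1/2}=C_k\,r^{\la-1}\qquad\text{in }Q_{3/4}.
\]
Thus, for each $|s|\le\frac12$, the slices of $w$ and $\partial_sw$ have finite energy in $D_{3/4}$, and
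\begin{equation}\label{source}
|\cB w|+|\cB\partial_sw|\le Cr^{-\la}.
\end{equation}
By regularity away from the edge, both slices are bounded by $C\varphi$ on $r=\frac12$.

\smallskip
\noindent{\bf Step 3: A barrier.} In $D_\rho$ let $\psi=\varphi\,(2\sup_{D_\rho}\varphi-\varphi)$. This function satisfies both boundary conditions, and
\[
0\le\psi\le C\rho^\la\varphi,\qquad \cB\psi=2B\nabla\varphi\cdot\nabla\varphi\ge cr^{-1}\ge c\rho^{\la-1}r^{-\la}.
\]
Let $v$ have finite energy in $D_\rho$ and satisfy both boundary conditions. Comparison with $K_2\varphi+CK_1\rho^{1-\la}\psi$ shows that
\begin{equation}\label{barrier}
|\cB v|\le K_1r^{-\la},\quad |v|\le K_2\varphi\ \text{ on } r=\rho
\qquad\Longrightarrow\qquad |v|\le(K_2+CK_1\rho)\varphi\ \text{ in }D_\rho .
\end{equation}
In particular, $|w|+|\partial_sw|\le C\varphi$ in $Q_{1/2}$.

\smallskip
\noindent{\bf Step 4: Oscillation of $w/\varphi$.} Fix $s=0$ and $\rho\le\frac12$. Let $m_-$ and $m_+$ be the infimum and supremum of $w/\varphi$ in $D_\rho$, and put $o(\rho)=m_+-m_-$. Let $\widetilde w$ solve $\cB\widetilde w=0$ in $D_\rho$, with both boundary conditions and with $\widetilde w=w$ on $r=\rho$. Then $m_-\varphi\le\widetilde w\le m_+\varphi$. By \eqref{source} and \eqref{barrier}, $|w-\widetilde w|\le C\rho\varphi$.

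The nonnegative solutions $\widetilde w-m_-\varphi$ and $m_+\varphi-\widetilde w$ add up to $o(\rho)\varphi$. After rescaling, Lemma \ref{hopf} shows that one of them is at least $c\,o(\rho)\varphi$ on $r=\rho/2$. By comparison the same bound holds in $D_{\rho/2}$. Hence
\[
o(\rho/2)\le(1-c)\,o(\rho)+C\rho ,
\]
and so $o(\rho)\le C\rho^\beta$ for some $\beta\in(0,1)$.

Let $b$ be the limit of $w/\varphi$ at the origin of this slice. Since $|\partial_sw|\le C\varphi$, we have $|w-b\varphi|\le C\rho^\beta\varphi$ in $Q_{2\rho}$ for $\rho\le\frac14$. Caccioppoli's inequality for $w-b\varphi$ now gives
\[
\int_{Q_\rho}\omega|\nabla(w-b\varphi)|^2\le C\rho^{2\beta-2}\int_{Q_{2\rho}}\omega\varphi^2\le C\rho^{d-1+2\beta}. \qedhere
\]
\end{proof}

\subsection{Edge Regularity and the Proof of Theorem \ref{th:static}}

Away from $\Sigma$ we use the classical Schauder estimate for systems in divergence form \cite{ADN,giaquinta}. Consider an interior ball, or a smooth boundary patch that carries only one of the two boundary conditions. Suppose the coefficients are $C^\alpha$ and satisfy the pointwise conditions of Remark \ref{local} uniformly. Then an $H^1$ solution with right side \eqref{Gh} satisfies
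\begin{equation}\label{schauder}
\|\nabla v\|_{C^\alpha}\le C\big(\|\nabla v\|_{L^2}+\|G\|_{C^\alpha}+\|h\|_{L^6}\big),
\end{equation}
with the left side taken on a smaller patch. This uses $\alpha<\frac12\le1-\frac d6$.

\begin{proposition}[Edge Regularity]\label{regularity}
Let $u\in\cS$. If $v\in V$ and $\cL(u)v\in Y$, then $v\in X$.
\end{proposition}

\begin{proof}
Represent $\cL(u)v$ by a pair $(G,h)$. Constants below may depend on $u$, $\|v\|_V$ and the norm of this pair.

Fix $s_0\in\Sigma$, and pass to the coordinates $(z,s)$ centered at $s_0$. The equation keeps its form, with a coefficient tensor $A$ and data of the same class. The Jacobian matrix of the coordinates is smooth and is orthogonal on $\Sigma$. So (W2) and \eqref{hessian} give $A-A_{a(s)}\in\cC_{1-2\la+\alpha}$, where $a=a[u]$. Put $A^0=A_{a(s_0)}$. Since $a\in C^\alpha$ and $a\neq0$,
\begin{equation}\label{freeze}
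|A-A^0|\le CR^\alpha\omega\qquad\text{in }Q_R .
\end{equation}
All constants are uniform in $s_0$.

\smallskip
\noindent{\bf Step 1: Comparison with a frozen solution.} Let $w$ be the frozen solution for $A^0$ in $Q_R$ that equals $v$ on $\partial Q_R\setminus\{z_2=0\}$. It exists by the Lax--Milgram theorem. Test both equations with $v-w$. By \eqref{hardy}, \eqref{loadbound} and \eqref{freeze},
\[
\|\nabla(v-w)\|_{(R)}\le CR^\alpha\big(1+\|\nabla v\|_{(R)}\big).
\]
Let $e(R)=\min_b\|\nabla(v-b\varphi)\|_{(R)}$, and let $b_R$ be the minimizer. Apply Lemma \ref{decay} to $w-b_R\varphi$. For $\tau\le\frac14$ we obtain
\[
e(\tau R)\le C\tau^\beta e(R)+C\tau^{\frac{1-d}2}R^\alpha\big(1+|b_R|+e(R)\big).
\]
The triangle inequality also gives $|b_{\tau R}-b_R|\le C\tau^{(1-d)/2}e(R)$.

\smallskip
\noindent{\bf Step 2: Iteration.} Since $\alpha<\beta$, we can fix $\tau$ with $C\tau^\beta\le\tau^\alpha/4$. Then fix $R_0$ with $C\tau^{(1-d)/2}R_0^\alpha\le\tau^\alpha/4$. Set $R_k=\tau^kR_0$, $b_k=b_{R_k}$ and $\varepsilon_k=R_k^{-\alpha}e(R_k)$. Step 1 gives
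\[
\varepsilon_{k+1}\le\tfrac12\varepsilon_k+C(1+|b_k|),\qquad |b_{k+1}-b_k|\le CR_k^\alpha\varepsilon_k .
\]
Let $m_k=1+\max_{i\le k}|b_i|$. The first inequality gives $\varepsilon_k\le Cm_k$. The second then gives $m_{k+1}\le(1+CR_k^\alpha)m_k$. Thus $m_k$ and $\varepsilon_k$ are bounded, and $b_k$ converges to a vector $b(s_0)$ with
\begin{equation}\label{campanato}
|b(s_0)|\le C,\qquad \|\nabla(v-b(s_0)\varphi)\|_{(R)}\le CR^\alpha\quad\text{for }R\le R_0 .
\end{equation}
Compare \eqref{campanato} at two nearby points $s_0$ and $s_1$, with $R=2|s_0-s_1|$, on the intersection of the two half-cylinders. This gives $|b(s_0)-b(s_1)|\le C|s_0-s_1|^\alpha$.

\smallskip
\noindent{\bf Step 3: Pointwise bounds.} Let $x$ be close to $\Sigma$, and take $s_0=s(x)$ and $R=r(x)$. The function $b(s_0)\varphi$ is a frozen solution. Hence $\widetilde v=v-b(s_0)\varphi$ solves the same system as $v$, with $G$ replaced by
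\[
G-(A-A^0)\big(b(s_0)\otimes\nabla\varphi\big).
\]
On the double of $B_x$, this field has scaled H\"older norm at most $CR^{\alpha-\la}$. By \eqref{campanato}, the $L^2$ mean of $\nabla\widetilde v$ on that ball is at most $CR^{\la-1+\alpha}$. The tensor $R^{2\la-1}A$ is uniformly positive definite there, with bounded scaled H\"older norm.

The rescaled estimate \eqref{schauder} therefore bounds the scaled H\"older norm of $\nabla\widetilde v$ on $B_x$ by $CR^{\la-1+\alpha}$. The field $(b(s)-b(s_0))\otimes\nabla\varphi$ obeys the same bound. So $\nabla v-b(s)\otimes\nabla\varphi\in\cC_{\la-1+\alpha}$ near $\Sigma$. Away from $\Sigma$ we apply \eqref{schauder} directly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:static}]
Smoothness is Proposition \ref{smooth}. The set $\cS$ is open because $\cL$ is continuous with values in $\mathscr L(V,V')$.

Let $u\in\cS$, let $\kappa$ be as in \eqref{garding}, and let $F\in Y$. The Lax--Milgram theorem gives a unique $v\in V$ with $(\cL(u)+\kappa)v=F$. Since $V\subset Y$, we have $\cL(u)v\in Y$, and so $v\in X$. Thus $\cL(u)+\kappa:X\to Y$ is a bounded bijection, hence an isomorphism.

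The embedding $V\subset H$ is compact, so the Fredholm alternative holds for $\cL(u):V\to V'$. By Proposition \ref{regularity}, its finite-dimensional kernel lies in $X$, and $\cL(u)X$ is the annihilator of this kernel in $Y$. Functions in $C_c^\infty(\Om)$ that are dual to a basis of the kernel span a complement of the range. Hence the index is zero.
\end{proof}

\section{Nonlinear Dynamics}\label{dynamics}

We now solve $u''+\cN(u)=\ell$, where primes and superscripts $(k)$ denote time derivatives. The argument has three parts.
\begin{enumerate}
\item We differentiate the equation once and iterate on the resulting linear problem for $u'$. Bounds on five time derivatives determine the existence time.
\item We bound all higher derivatives of the iterates on the same interval.
\item We prove convergence in $V$, and then improve it to convergence in $X$.
\end{enumerate}

\subsection{Preliminary Estimates for the Linear Evolution}

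\begin{lemma}\label{linear}
Let $A\in C^\infty([0,T];\mathscr L(V,V'))$ be symmetric, with $\|A'\|\le K$ and
\[
c\|v\|_V^2\le\langle A(t)v,v\rangle+\kappa\|v\|_H^2\le c^{-1}\|v\|_V^2 .
\]
For $F\in C^1([0,T];V')$ and $(v_0,v_1)\in V\times H$, the problem $v''+Av=F$, $v(0)=v_0$, $v'(0)=v_1$ has a unique solution in $C([0,T];V)\cap C^1([0,T];H)$. With $C=C(c,\kappa)$,
\begin{equation}\label{linest}
\|v(t)\|_V+\|v'(t)\|_H\le Ce^{C(1+K)t}\Big(\|v_0\|_V+\|v_1\|_H+\|F(0)\|_{V'}+\int_0^t\|F'\|_{V'}\Big).
\end{equation}
Suppose also that $F$ is smooth, and that the derivatives $v_j$ at $t=0$, computed formally from the equation, all lie in $V$. Then $v\in C^\infty([0,T];V)$ and $v^{(j)}(0)=v_j$.
\end{lemma}

\begin{proof}
For $F\in L^2(0,T;H)$, existence, uniqueness and the identity
\[
\frac d{dt}\big(\|v'\|_H^2+\langle Av,v\rangle\big)=\langle A'v,v\rangle+2(F,v')_H
\]
are proved in \cite[Ch.~3, \S8]{LM}. For $F\in C^1([0,T];H)$, integrate the last term by parts in time. Gronwall's inequality gives \eqref{linest}, and the general case follows by density.

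For the last claim, differentiate the equation formally $k$ times. Regard $w=v^{(k)}$ as the unknown, with data $(v_k,v_{k+1})$. Express the lower derivatives through $v_0,\dots,v_{k-1}$ and repeated integrals of $w$. They form a Volterra operator from $C([0,T];V)$ to $C^1([0,T];V')$. So successive approximation, using \eqref{linest}, produces $w$. Integrating $k$ times gives a solution of the original problem in $C^k([0,T];V)$, which equals $v$ by uniqueness.
\end{proof}

\subsection{Iteration Framework}

By Theorem \ref{th:static}, we can fix a closed ball $\mathbb B\subset\cS\cap\cU_M$ about $u_0$ with the following properties. The inequality \eqref{garding} holds on $\mathbb B$ with fixed $c$ and $\kappa$. For $u,\widetilde u\in\mathbb B$,
\begin{equation}\label{ball}
\|(\cL(u)+\kappa)^{-1}\|_{\mathscr L(Y,X)}\le C,\qquad
\|u-\widetilde u\|_X\le C\|\cN(u)-\cN(\widetilde u)+\kappa(u-\widetilde u)\|_Y .
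\end{equation}
Introduce the energies
\[
E_m[u]=\sum_{k=1}^m\big(\|u^{(k)}\|_V+\|u^{(k+1)}\|_H\big).
\]
For $T\le1$, let $\cZ_T$ be the set of $\bar u\in C^\infty([0,T];X)$ such that $\bar u^{(j)}(0)=u_j$ for all $j$, and
\[
\bar u(t)\in\mathbb B,\qquad E_4[\bar u]\le M_0,\qquad\|\bar u'\|_X\le M_1,\qquad\|\bar u''\|_X\le M_2\qquad\text{on }[0,T].
\]
Given $\bar u\in\cZ_T$, we solve
\begin{equation}\label{iteration}
v''+\cL(\bar u)v=\ell',\qquad v(0)=u_1,\quad v'(0)=u_2,
\end{equation}
and set $u=\mathcal T\bar u=u_0+\int_0^tv$.

By \eqref{compat}, the formal derivatives of $v$ at $0$ are $v_j=u_{j+1}\in V$. So $v\in C^\infty([0,T];V)$ by Lemma \ref{linear}. Since $V\subset Y$, the formula
\begin{equation}\label{recover}
v=(\cL(\bar u)+\kappa)^{-1}(\ell'-v''+\kappa v)
\end{equation}
shows that $u\in C^\infty([0,T];X)$. Differentiating \eqref{iteration} gives, for $k\ge1$,
\begin{equation}\label{diffeq}
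u^{(k+2)}+\cL(\bar u)u^{(k)}=\ell^{(k)}-\cR_k .
\end{equation}
Here $\cR_1=0$ and $\cR_2=D^2\cN(\bar u)[\bar u',u']$. In general $\cR_k$ is a linear combination of terms
\begin{equation}\label{terms}
D^q\cN(\bar u)[\bar u^{(j_1)},\dots,\bar u^{(j_{q-1})},u^{(j_q)}],\qquad q\ge2,\quad j_i\ge1,\quad \textstyle\sum j_i=k .
\end{equation}
The derivative $\cR_k'$ has the same form, with $\sum j_i=k+1$. Applying \eqref{linest} and \eqref{ball} to \eqref{diffeq}, we obtain
\begin{align}
E_m[u](t)&\le C_me^{C(1+M_1)t}\Big(1+\sum_{k\le m}\int_0^t\|\cR_k'\|_{V'}\Big),\label{hyp}\\
\|u^{(k)}\|_X&\le C_k\big(1+E_{k+2}[u]+\|\cR_k\|_Y\big).\label{ell}
\end{align}
The constants depend on $\mathbb B$ and on finitely many norms of the data. They do not depend on $M_0,M_1,M_2$ or $T$.

\begin{proposition}[Invariance]\label{invariance}
There are $M_0,M_1,M_2$ and $T>0$ such that $\cZ_T\ne\emptyset$ and $\mathcal T\cZ_T\subset\cZ_T$. They depend only on $\mathbb B$, on $\|u_j\|_X$ for $j\le5$, and on $\|\ell\|_{C^5([0,1];Y)}$.
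\end{proposition}

\begin{proof}
Borel's construction gives $u^0\in C^\infty([0,1];X)$ whose derivatives at $0$ are the $u_j$. We can arrange that it differs from its Taylor polynomial of degree five by at most $1$ in $C^5([0,1];X)$. Let $C_0$ bound $E_4[u^0]$, $\|(u^0)'\|_X$ and $\|(u^0)''\|_X$, as well as the constant $C_4$ in \eqref{hyp}. By \eqref{ell}, we may also take $C_0$ so large that
\begin{equation}\label{lowX}
\|u'\|_X\le C_0(1+E_4[u]),\qquad\|u''\|_X\le C_0\big(1+E_4[u]+M_1\|u'\|_X\big).
\end{equation}
Set
\[
M_0=2C_0,\qquad M_1=C_0(1+M_0),\qquad M_2=C_0(1+M_0+M_1^2).
\]

In a term of $\cR_k'$ with $k\le4$, the largest index is at most $4$ and all other indices are at most $2$. Apply \eqref{multi}, placing the factor with the largest index in $V$. Only one factor involves $u$, so \eqref{lowX} gives
\[
\|\cR_k'\|_{V'}\le C(M_0,M_1,M_2)\,(1+E_4[u]).
\]
By \eqref{hyp} and Gronwall's inequality, $E_4[u]\le M_0$ on $[0,T]$ if $T$ is small. Then \eqref{lowX} gives the bounds $M_1$ and $M_2$. Finally, $\|u(t)-u_0\|_X\le M_1T$, and the same holds for $u^0$. Both functions therefore stay in $\mathbb B$ for small $T$.
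\end{proof}

\subsection{Uniform Bounds of Every Order}

Define $u^{i+1}=\mathcal Tu^i$ for $i\ge0$.

\begin{proposition}\label{higher}
For every $m\ge4$, the quantities $E_m[u^i]$ and $\|(u^i)^{(k)}\|_X$, $k\le m-2$, are bounded on $[0,T]$ uniformly in $i$.
\end{proposition}

\begin{proof}
The case $m=4$ is Proposition \ref{invariance}. Let $m\ge5$, and assume the claim for $m-1$. The term $\cR_{m-2}$ contains only derivatives of order at most $m-3$, so it is bounded in $Y$. By \eqref{ell},
\begin{equation}\label{topX}
\|(u^i)^{(m-2)}\|_X\le C(1+E_m[u^i]).
\end{equation}

Consider a term of $\cR_k'$ with $k\le m$. Its largest index is at most $m$, and we place that factor in $V$. The other indices are at most $m-3$, unless $2(m-2)\le m+1$. The only exception is therefore $m=5$ with indices $(3,3)$. In that case the factor in $V$ is already bounded, and \eqref{topX} controls the other one. Thus \eqref{multi} and \eqref{hyp} give
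\[
E_m[u^{i+1}](t)\le C+C\int_0^t\big(E_m[u^{i+1}]+E_m[u^i]\big).
\]
Gronwall's inequality, applied to $\max_{i\le I}E_m[u^i]$, gives a bound independent of $I$. Together with \eqref{topX}, this completes the induction.
\end{proof}

\subsection{Passage to the Limit and the Proof of Theorem \ref{th:main}}

\noindent{\bf Step 1: Convergence in $V$.} Put $v^i=(u^i)'$ and $w^i=u^i-u^{i-1}$. The difference $v^{i+1}-v^i$ has zero initial data. It solves the linear equation with operator $\cL(u^i)$ and right side
\[
F=-\int_0^1D^2\cN(u^{i-1}+\tau w^i)[v^i,w^i]\,d\tau .
\]
We have $F(0)=0$. By \eqref{multi} and the bounds defining $\cZ_T$,
\[
\|F'\|_{V'}\le C\big(\|w^i\|_V+\|(w^i)'\|_V\big).
\]
Let $d_i(t)=\sup_{[0,t]}\|v^{i+1}-v^i\|_V$. Then \eqref{linest} gives $d_i(t)\le C\int_0^td_{i-1}$, so $\sum_id_i(T)<\infty$. Hence $u^i$ converges in $C^1([0,T];V)$. By Proposition \ref{higher} and interpolation between time derivatives, it converges in $C^\infty([0,T];V)$.

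\medskip
\noindent{\bf Step 2: Convergence in $X$.} Let $D(t)=\limsup_{i,j\to\infty}\sup_{[0,t]}\|v^i-v^j\|_X$, which is at most $2M_1$. By Step 1, the functions $\ell'-(v^i)''+\kappa v^i$ converge uniformly in $Y$. The inverse in \eqref{recover} is a Lipschitz function of $\bar u\in\mathbb B$. Hence $D(t)\le C\int_0^tD$, and $D=0$.

Interpolating again, we see that $u^i\to u$ in $C^\infty([0,T];X)$, with $u(t)\in\mathbb B$. The limit satisfies $(u''+\cN(u)-\ell)'=0$. By the definition of $u_2$, it solves $u''+\cN(u)=\ell$. This proves existence and (i).

\medskip
\noindent{\bf Step 3: Smoothness and energy.} Every time derivative of $u$ is locally $C^{1,\alpha}$ on $\overline\Om\setminus\Sigma$. By Remark \ref{local}, the standard Schauder bootstrap applies there to $\cN(u)=\ell-u''$ and to its time derivatives. This gives smoothness. Next, $|W(\nabla y)|$ and $|DW(\nabla y):\nabla u'|$ are bounded by the integrable function $C/r$. Testing the equation with $u'$ therefore gives \eqref{energy}.

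\medskip
\noindent{\bf Step 4: Uniqueness.} Let $\widetilde u$ be any strong solution, and put $w=\widetilde u-u$. Suppose that $w(t_0)=w'(t_0)=0$. Then $|\nabla w|\le C|t-t_0|\,r^{\la-1}$. So, for $t$ near $t_0$ and $0\le\tau\le1$, we have $1+|\nabla y+\tau\nabla w|\asymp r^{\la-1}$. The function $w$ is a weak solution of
\[
w''=\dv(\bar A\nabla w),\qquad \bar A=\int_0^1D^2W(\nabla y+\tau\nabla w)\,d\tau ,
\]
with homogeneous boundary conditions. Since $|D^3W(F)|\le C(1+|F|)^{p-3}$, we have $|\bar A(t)-\bar A(t')|\le C|t-t'|\,\omega$. Hence $\bar A(t)$ satisfies \eqref{garding} near $t_0$, with $c/2$ in place of $c$. The derivative of
\[
\|w'\|_H^2+\int_\Om\bar A[\nabla w,\nabla w]+\kappa\|w\|_H^2
\]
is then bounded by a multiple of this quantity. So $w=0$ on an interval to the right of $t_0$. By continuation, $w=0$ on $[0,T]$.

\medskip
\noindent{\bf Step 5: Continuous dependence.} For a convergent sequence of data, the same $\mathbb B$, $M_0$, $M_1$, $M_2$ and $T$ can be used from some index on, provided they were chosen with a margin. The proof of Proposition \ref{higher}, with $\bar u=u$, bounds the solutions in every $C^m([0,T];X)$. The estimate of Step 1, now including the differences of the data, gives convergence in $C^1([0,T];V)$. Interpolation gives convergence in $C^\infty([0,T];V)$. The second inequality in \eqref{ball} gives convergence in $C([0,T];X)$, and one more interpolation proves (iii).

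\medskip
\noindent{\bf Step 6: Continuation.} Suppose that $T^*<\infty$ and that $\|u''\|_X$ is bounded. Then $\|u'\|_X$ is bounded, and $u(t)$ has a limit $u_*$ in $X$. Assume that $u_*\in\cS$. For $t$ near $T^*$, the solution stays in a ball about $u_*$ with the properties of $\mathbb B$. We use \eqref{hyp} and \eqref{ell} there, with $\bar u=u$.

For $k\le4$ we have $\|\cR_k'\|_{V'}\le CE_4[u]$, so $E_4[u]$ is bounded. The induction of Proposition \ref{higher} then bounds all derivatives in $X$. Thus $u$ extends smoothly to $T^*$, where it provides compatible data. The solution continues past $T^*$, which is a contradiction. This proves (iv). \qed

\section{Admissible Equilibria}\label{data}

\subsection{Construction from Model States}

We first show that an explicit admissible state can be corrected to an equilibrium under smooth loads.

\begin{lemma}\label{correct}
Let $u\in\cS$ be smooth on $\overline\Om\setminus\Sigma$, with smooth intensity. Suppose that $u$ also belongs to the space $X$ with some exponent $\alpha_1\in(\alpha,\alpha_0)$. Then $u$ is a limit in $X$ of admissible equilibria under smooth loads that vanish near $\Sigma$.
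\end{lemma}

\begin{proof}
The pair $(G,h)$ in \eqref{representation} is smooth away from $\Sigma$. It has finite norm for the exponent $\alpha_1$. Cut it off in the tube $\{r<\epsilon\}$. This changes $\cN(u)$ by $O(\epsilon^{\alpha_1-\alpha})$ in $Y$. After integration by parts, the new functional $\ell_\epsilon$ is a smooth load that vanishes near $\Sigma$.

As in the proof of Theorem \ref{th:static}, choose $f_1,\dots,f_k\in C_c^\infty(\Om)$ spanning a complement of $\cL(u)X$. The map $(v,c)\mapsto\cN(v)-\sum c_if_i$ is a submersion at $(u,0)$. So there are $(v_\epsilon,c^\epsilon)\to(u,0)$ with $\cN(v_\epsilon)=\ell_\epsilon+\sum c^\epsilon_if_i$. Since $\cS$ is open, $v_\epsilon\in\cS$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:data}(a)]
Near $\overline{\Gamma_D}$, the function $\chi\varphi+(1-\chi)z_2$ has no critical points, and it vanishes on $\Gamma_D$. Extend it to $\overline\Om\setminus\Sigma$ with finitely many critical points, all in $\Om$. Join these points to $\Gamma_N$ by disjoint arcs. Now compose with a smooth embedding of $\overline\Om$ into itself that omits the arcs and is the identity near $\overline{\Gamma_D}$. The resulting function $\psi$ has no critical points, vanishes on $\Gamma_D$, and equals $\varphi$ near $\Sigma$.

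Let $u=K\psi e_1$ with $K$ large. Then $\nabla y$ is everywhere large, and its direction is close to rank one. By Remark \ref{local}, \eqref{garding} holds with $\kappa=0$. The same is true at a nearby equilibrium given by Lemma \ref{correct}. There $D\cN$ is an isomorphism, and the inverse function theorem gives an admissible equilibrium for every nearby load.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:data}(b)]
Since $2E\ge-I$, formula \eqref{svkhess} gives $D^2W(F)\ge\frac\Lambda2(|F|^2-d)-\mu$. Fix $K$ such that $D^2W(F)\ge c|F|^2$ for $|F|\ge K$.

Let $\rho>0$ be small. Choose a smooth function $m(r)\in[0,K]$ with $m=0$ for $r\ge\rho$, with $|rm'|\le\rho$, and with $m=K$ for $r\le2\rho_1$. This is possible when $\log(\rho/\rho_1)$ is large. Let $\chi_1(r)\in[0,1]$ be a cutoff equal to $1$ for $r\le\rho_1$ and to $0$ for $r\ge2\rho_1$. With $\mathbf n=\nabla z_2$, set
\[
u=\big(m(r)z_2+\epsilon\chi_1\varphi\big)\mathbf n .
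\]
Its intensity is $\epsilon\mathbf n$. We take $\epsilon>0$ small in terms of $\rho$ and $\rho_1$.

For $r\le2\rho_1$ we use $\partial_2\varphi\ge0$ to get
\[
\mathbf n\cdot(\nabla y)\mathbf n=1+K+\epsilon\,\partial_2(\chi_1\varphi)\ge K .
\]
So $D^2W(\nabla y)$ is positive definite there.

For $r\ge\rho_1$, the gradient $\nabla y$ is within $C\rho$ of $F=I+m\,\mathbf n\otimes\mathbf n$. At such $F$ we have $S\ge0$, and so $D^2W(F)[G,G]\ge2\mu|\sym F^TG|^2$. Korn's inequality, applied to $F^T\zeta$, shows that this frozen form is coercive on every half-space. The constant is uniform for $0\le m\le K$, so coercivity survives the perturbation when $\rho$ is small.

By Remark \ref{local}, $u\in\cS$. Its $W^{1,4}$ norm is arbitrarily small when $\rho$ and $\epsilon$ are small. Since $X\subset W^{1,4}(\Om)$ by \eqref{pointwise}, Lemma \ref{correct} completes the proof.
\end{proof}

\subsection{Antiplane Shear under Nonnegative Loads}

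We use the following regularity result \cite{lieberman}. Bounded weak solutions of the equation in \eqref{Ueq}, with a bounded right side, are $C^{1,\gamma}$ for some $\gamma>0$. This holds in the interior, and up to smooth boundary portions with either smooth Dirichlet data or smooth conormal data. The estimates are uniform for $0\le\varsigma\le1$.

\begin{proof}[Proof of Theorem \ref{th:data}(c)]
The equilibrium $u$ is the unique minimizer of a strictly convex functional in $W^{1,p}$. It is bounded, by Morrey's inequality if $p>2$ and by linear theory if $p=2$. So it is locally $C^{1,\gamma}$ away from $\Sigma$. By the maximum principle and the boundary point lemma, $u>0$ in $\Om\cup\Gamma_N$, and its normal derivative does not vanish on $\Gamma_D$. Since $D^2W>0$, it remains to show that $u\in\cU$. We work in a half-disc $D_{\rho_0}$ about a point of $\Sigma$, in which the loads vanish.

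\smallskip
\noindent{\bf Step 1: Trapping between exact solutions.} For $a>0$ let
\[
\Phi_a(z)=aU_{a^{-2}}(z)=a^pU_1(a^{-p}z).
\]
By Lemma \ref{profile}, this function solves the equilibrium equation with both homogeneous boundary conditions. On the arc $r=\rho_0$ we have $u\asymp\theta$. On the same arc, $\Phi_a/\theta$ tends uniformly to $0$ as $a\to0$, and to $\infty$ as $a\to\infty$. The comparison principle therefore traps $u$ between two members of this family in $D_{\rho_0}$.

By \eqref{Uscale}, for $a$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{Phi}
\rho^{-\la}\Phi_a(\rho z)=a\varphi(z)+O(\rho^{2/p}),\qquad \tfrac18\le|z|\le2 .
\end{equation}
This holds with all derivatives in $(a,z)$. After decreasing $\rho_0$, we thus have $\partial_a\Phi_a\asymp\varphi$ in $D_{\rho_0}$, for $a$ between the two trapping values. Within this range, let $[a_-(\rho),a_+(\rho)]$ be the smallest interval with $\Phi_{a_-}\le u\le\Phi_{a_+}$ in $D_\rho$. Let $o(\rho)$ be its length.

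\smallskip
\noindent{\bf Step 2: Convergence of the intensity.} The functions $\rho^{-\la}u(\rho z)$ are bounded and solve \eqref{Ueq} with $\varsigma=\rho^{2/p}$. Hence they are bounded in $C^{1,\gamma}$ on $D_1\setminus\overline{D_{1/4}}$.

The rescaled differences $u-\Phi_{a_-}$ and $\Phi_{a_+}-u$ are nonnegative solutions of linear equations. The coefficients are averages of the rescaled Hessian along the segment joining the two gradients. Since $p\ge2$, they are uniformly H\"older continuous. They are uniformly elliptic, because by \eqref{Phi} one end of the segment stays away from $0$.

The two differences add up to a function comparable to $o(\rho)\varphi$. By Lemma \ref{hopf}, one of them is at least $c\,o(\rho)\varphi$ on $r=\rho/2$. On this arc we can therefore raise $a_-$, or lower $a_+$, by $c'o(\rho)$. By comparison the improved inequality holds in $D_{\rho/2}$. Thus $o(\rho/2)\le(1-c')\,o(\rho)$.

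The intervals shrink to a number $a>0$, and $|u-\Phi_a|\le Cr^{\la+\beta'}$ for some $\beta'>0$. Interpolate this bound with the scaled $C^{1,\gamma}$ bounds, and use \eqref{Phi}. This gives $\nabla u-a\nabla\varphi\in\cC_{\la-1+\alpha}$ near the point, for all small $\alpha$. Hence $u\in\cU$.
\end{proof}

\end{document}
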